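\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\Leb}{\mathbf{L}}

\begin{document}
\title[Greedy bases in rearrangement invariant spaces]{The existence of greedy bases in rearrangement invariant function spaces}
\author{Claude}
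\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric basis of a Banach space is greedy, whereas the Haar system is greedy in no rearrangement invariant function space other than $L_p$. We ask when such a function space has some greedy basis. For spaces on $[0,1]$ that lie on one side of $L_2$, apart from a classical exceptional class, we prove that a greedy basis exists if and only if a subsequence of the Haar system provides one, and we give an intrinsic criterion for this. In Orlicz and Lorentz spaces the criterion is the divergence of an explicit series. It follows that the spaces $L_{p,q}$ with $p\neq q$, and the spaces $L_p(\log L)^\alpha$ with $\alpha\neq0$, have no greedy basis. Nevertheless, many Orlicz spaces other than $L_p$ have one. For instance, this is so for the Orlicz function $t^p\log^*t$, but not when $\log^*$ is replaced with any fixed iterate of the logarithm.
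\end{abstract}
\maketitle

\section{Introduction}\noindent
Symmetry is the oldest source of greedy bases, that is, of bases for which the Thresholding Greedy Algorithm (TGA) gives the best $m$-term approximation up to a constant \cite{KT}. Ansorena, Berasategui and Marcos \cite{ABM} have recently shown how little must be added to it: a spreading fundamental minimal system of a Banach space that is unconditional for constant coefficients is unconditional, hence greedy. In particular, the TGA works optimally in every separable Banach sequence space with a rearrangement invariant norm.

For rearrangement invariant (r.i.) spaces of functions the role of symmetry is much less clear. Temlyakov \cite{Tem} proved that the normalized Haar system is greedy in $L_p$, $1<p<\infty$, and Wojtaszczyk found that this property singles out those spaces.

\begin{theorem}[\cite{Woj2006}]\label{thm:Woj}
If the normalized Haar system is a greedy basis of an r.i.\ space $\XX$ on $[0,1]$, then $\XX=L_p$ for some $1<p<\infty$.
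\end{theorem}

The failure of greediness of wavelet bases was later quantified for Orlicz spaces in \cite{GHM} and for Lorentz spaces in \cite{HMN}. These results leave open whether a different basis could be greedy. This is a real possibility. For $1<p\neq q<\infty$, the space $(\bigoplus_n\ell_p^n)_{\ell_q}$ has a greedy basis although its canonical basis is not one \cite{DFOS}, whereas $\ell_q(\ell_p)$ has none \cite{Sch}. We refer to \cite{AAT} for a survey of the area. Some specially built r.i.\ spaces are isomorphic to Pe{\l}czy\'nski's universal space and so have a symmetric basis (see \cite[Section 10]{JMST}). To our knowledge, however, the existence of a greedy basis has not been decided for the classical Lorentz and Orlicz function spaces other than $L_p$. The purpose of this paper is to decide it.

Throughout, $\XX$ is a separable r.i.\ space on $[0,1]$ with fundamental function $\varphi$ and Boyd indices $1<p_\XX\le q_\XX<\infty$. The restriction on the indices says exactly that $\XX$ has an unconditional basis. Given a family $\tb=(t_n)$ in $(0,1]$, we call a finite set $A$ of indices \emph{admissible} if $\sum_{n\in A}t_n\le1$. For such a set we put
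\[
N_\tb(A)=\norm{\sum_{n\in A}\frac{\Ind_{E_n}}{\varphi(t_n)}},
\]
where the sets $E_n$ are pairwise disjoint and $\abs{E_n}=t_n$.

Two hypotheses will be used. We call $\XX$ \emph{exceptional} if its Haar system is equivalent to a disjointly supported family in $\XX$. This class is customarily set apart in the isomorphic theory of r.i.\ spaces \cite{JMST}, and the only Orlicz or Lorentz space in it is $L_2$ (Lemma~\ref{lem:nonexc}). The second hypothesis, that $\XX$ is \emph{one-sided}, is defined in Section~\ref{sec:background}. It holds if $2\notin[p_\XX,q_\XX]$, and also if $\XX$ is $2$-convex or $2$-concave (Lemma~\ref{lem:onesided}).

\begin{theorem}\label{thm:main}
Let $\XX$ be one-sided and not exceptional, and let $\Phi\colon\NN\to(0,\infty)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{it:greedy} $\XX$ has a greedy basis with fundamental function $\Phi$.
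\item\label{it:haar} Some subsequence of the normalized Haar system is a greedy basis, with fundamental function $\Phi$, of a subspace isomorphic to $\XX$.
\item\label{it:seq} There is a null sequence $\tb=(t_n)_{n=1}^\infty$ in $(0,1]$ such that $\sum_nt_n=\infty$ and $N_\tb(A)\approx\Phi(\abs A)$ for all nonempty admissible sets $A$.
\end{enumerate}
The implications \ref{it:seq}$\Rightarrow$\ref{it:haar}$\Rightarrow$\ref{it:greedy} hold without the two hypotheses on $\XX$.
\end{theorem}

In the classical families, condition \ref{it:seq} can be read off the fundamental function. Given $\Phi$, $C\ge1$ and $k\in\NN$, let $m_k=m_k(\Phi,C)$ be the largest integer $m$ with $0\le m\le 2^k$ such that
\[
\frac{\Phi(j)}C\le\frac{\varphi(j2^{-k})}{\varphi(2^{-k})}\le C\,\Phi(j),\quad 1\le j\le m.
\]
The relevant condition is
\begin{equation}\label{eq:series}
\sum_{k=1}^\infty2^{-k}\,m_k(\Phi,C)=\infty\quad\text{for some }C\ge1.
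\end{equation}

\begin{theorem}\label{thm:classical}
Let $\XX$ be an Orlicz space $L_F$ or a Lorentz space $\Lambda_q(\psi)$. In the second case we only allow $\Phi(m)=m^{1/q}$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:suff} If \eqref{eq:series} holds, then $\XX$ has a greedy basis with fundamental function $\Phi$.
\item\label{it:nec} If $\XX$ is one-sided and has a greedy basis, then \eqref{eq:series} holds for some $\Phi$.
\item\label{it:two} If $\XX=\Lambda_q(\psi)$ and $p_\XX=q_\XX=2\neq q$, then $\XX$ has no greedy basis.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:Woj} extends to arbitrary bases in the most familiar spaces, but it does not extend to arbitrary bases in all Orlicz spaces. Below, $\log^{(r)}$ is the $r$-th iterate of the logarithm, and $\log^*t$ is the number of times that $\log_2$ must be applied to $t$ to reach a value not exceeding $1$.

\begin{corollary}\label{cor:examples}
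Let $1<p<\infty$ and $\alpha\in\mathbb R$.
\begin{enumerate}[label=(\roman*)]
\item\label{ex:LZ} For $1\le q<\infty$, the Lorentz--Zygmund space $L_{p,q}(\log L)^\alpha$ has a greedy basis if and only if $q=p$ and $\alpha=0$.
\item\label{ex:log} If $\alpha\neq0$, $r\in\NN$ and $F(t)\approx t^p(\log^{(r)}t)^\alpha$ for large $t$, then $L_F$ has no greedy basis.
\item\label{ex:star} If $F(t)\approx t^p(\log^*t)^\alpha$ for large $t$, then $L_F$ has a greedy basis.
\item\label{ex:many} For $p<q<\infty$ there is an Orlicz space with Boyd indices $p$ and $q$ that has, for each rational $r\in[p,q]$, a greedy basis with fundamental function $m^{1/r}$.
\end{enumerate}
\end{corollary}

The negative results rest on a structure theorem for arbitrary unconditional bases (Theorem~\ref{thm:structure}), so they have quantitative forms. We record one, which says that no unconditional basis of $L_{p,q}$ serves the TGA better than the Haar system does.

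\begin{theorem}\label{thm:Lebesgue}
Let $1<p<\infty$, $p\neq2$, and $1\le q<\infty$. The Lebesgue parameters of every normalized unconditional basis of $L_{p,q}$ satisfy
\[
\Leb_m\gtrsim m^{\abs{1/p-1/q}},\quad m\in\NN,
\]
and the Haar system attains this order.
\end{theorem}

We do not determine which exceptional spaces have a greedy basis. Nor do we know whether \eqref{eq:series} is necessary in Orlicz spaces that are not one-sided.

Several tools come from earlier work. The use of square functions is due to Maurey (see \cite[Theorem 1.d.6]{LT}). The alternative between an equi-integrable part and a disjoint copy of the Haar system follows \cite{JMST} and \cite{Kalton}; see \cite{AB} for a related dichotomy for unconditional basic sequences. The spanning argument in Section~\ref{sec:greedy} is that of Gamlen and Gaudet \cite{GG}. The condition $\sum_nt_n=\infty$ is akin to the one that defines Rosenthal's space $X_p$ \cite{Ros}. The main new step is Proposition~\ref{prop:layers}, which sorts part of an arbitrary unconditional basis into layers that imitate the levels of the Haar system.

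Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:prelim} contains estimates that do not involve a general basis. The structure theorem is proved in Section~\ref{sec:unc}, and Theorem~\ref{thm:main} in Section~\ref{sec:greedy}. Section~\ref{sec:classical} deals with Orlicz and Lorentz spaces.

\section{Terminology and background}\label{sec:background}\noindent
Scalars may be real or complex. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that does not depend on the variables involved, and $a\approx b$ if $a\lesssim b\lesssim a$. The symbol $\abs{\cdot}$ denotes both cardinality and Lebesgue measure.

Let $(x_n)$ be a normalized basis with coordinate functionals $(x_n^*)$. A finite set $A$ is \emph{greedy} for $f$ if $\abs{x_n^*(f)}\ge\abs{x_k^*(f)}$ whenever $n\in A$ and $k\notin A$. The \emph{Lebesgue parameter} $\Leb_m$ is the least constant such that
\[
\norm{f-\sum_{n\in A}x_n^*(f)\,x_n}\le\Leb_m\norm{f-g}
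\]
whenever $A$ is greedy for $f$, $\abs A\le m$, and $g$ is a combination of $\abs A$ basis vectors. The basis is \emph{greedy} if $\sup_m\Leb_m<\infty$. By \cite{KT}, this happens if and only if it is unconditional and \emph{democratic}. The latter means that $\norm{\sum_{n\in A}x_n}\approx\Phi(\abs A)$ for some $\Phi$, which we call the \emph{fundamental function} of the basis and regard as defined up to equivalence. For every unconditional basis we have (see \cite{Woj2000,KaT})
\begin{equation}\label{eq:Lebesgue}
\Leb_m\approx\sup_{\abs A=\abs B\le m}\frac{\norm{\sum_{n\in A}x_n}}{\norm{\sum_{n\in B}x_n}}.
\end{equation}

Our reference for r.i.\ spaces is \cite[Chapter 2]{LT}. We identify $\XX^*$ with the associate space $\XX'$ by means of $\pair fg=\int fg$, and we assume that $\norm{\Ind}=1$. Then the norms of $\XX$ and $\XX'$ lie between those of $L_1$ and $L_\infty$. The fundamental function $\varphi(t)=\norm{\Ind_{[0,t)}}$ is nondecreasing, $\varphi(t)/t$ is nonincreasing, and the fundamental function of $\XX'$ is $t/\varphi(t)$. We denote by $f^\downarrow$ the nonincreasing rearrangement of $\abs f$, extended by zero to $(1,\infty)$. If $1\le p<p_\XX$ and $q_\XX<q<\infty$, then $L_q\subset\XX\subset L_p$ and
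\begin{equation}\label{eq:dilation}
\norm{f^\downarrow(c\,\cdot)}\lesssim\max\{c^{-1/p},c^{-1/q}\}\norm f,\quad c>0.
\end{equation}
In particular, there is $\epsilon>0$ such that
\begin{equation}\label{eq:growth}
(t/s)^\epsilon\lesssim\varphi(t)/\varphi(s)\le t/s,\quad 0<s\le t\le1.
\end{equation}

For nonnegative bounded functions $v$ and $w$, we write $v\prec w$ if $\int_0^tv^\downarrow\le\int_0^tw^\downarrow$ for all $t\in[0,1]$, with equality for $t=1$. This implies $\norm v\le\norm w$. If $v_k\prec w_k$ and every $w_k$ is nonincreasing, then $\sum_kv_k\prec\sum_kw_k$. If $\int v=Hs$ with $s\le1$, then
\begin{equation}\label{eq:major}
\begin{aligned}
v&\prec H\Ind_{[0,s)}&&\text{when }v\le H,\\
H\Ind_{[0,s)}&\prec v&&\text{when }v\ge H\text{ on the support of }v.
\end{aligned}
\end{equation}
We say that $\XX$ is \emph{one-sided} if one of the following holds.
\begin{itemize}
\item $\norm f\lesssim\norm g$ for all bounded $f,g\ge0$ with $f^2\prec g^2$.
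\item $\norm g\lesssim\norm f$ for all bounded $f,g\ge0$ with $f^2\prec g^2$.
\end{itemize}

Let $\Dy_m$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-m}$, and let $\Dy=\bigcup_{m\ge0}\Dy_m$. The Haar function $h_I$ equals $\pm1$ on the two halves $I^\pm$ of $I\in\Dy$ and vanishes off $I$. The family $(h_I)_{I\in\Dy}$ is an unconditional basis of the hyperplane of mean zero functions, and
\begin{equation}\label{eq:Haar}
\norm{\sum_Ic_Ih_I}\approx\norm{\Big(\sum_I\abs{c_I}^2\Ind_I\Big)^{1/2}}.
\end{equation}
A \emph{Haar copy} is a family $(\tilde h_J)_{J\in\Dy}$ of mean zero real functions such that $\abs{\tilde h_J}=\Ind_{B_J}$, where $B_{[0,1)}=[0,1)$ and $B_{J^\pm}=\{\tilde h_J=\pm1\}$. It has the same joint distribution as $(h_J)_{J\in\Dy}$. Since the Rademacher functions span a complemented copy of $\ell_2$, the space $\XX$ is isomorphic to its hyperplanes. We shall also use the following form of the decomposition method.

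\begin{theorem}[{\cite[Proposition 2.d.5]{LT}}]\label{thm:decomp}
A complemented subspace of $\XX$ that contains a complemented subspace isomorphic to $\XX$ is isomorphic to $\XX$.
\end{theorem}

Orlicz spaces $L_F$ carry the Luxemburg norm, so that $tF(1/\varphi(t))=1$. Since $q_\XX<\infty$, we may assume that $F(2t)\lesssim F(t)$ for all $t>0$. Then $\norm f\approx1$ if and only if $\int F(\abs f)\approx1$. If $F(t)/t^2$ is equivalent to a monotone function for large $t$, then $L_F$ is $2$-convex or $2$-concave.

Let $1\le q<\infty$, and let $\psi$ satisfy $(t/s)^a\lesssim\psi(t)/\psi(s)\lesssim(t/s)^b$ for $0<s\le t\le1$, where $0<a\le b<1$. The Lorentz space $\Lambda_q(\psi)$ has a norm such that
\[
\norm f^q\approx\int_0^1\big(\psi(t)f^\downarrow(t)\big)^q\,\frac{dt}t,
\]
and $\varphi\approx\psi$. The choice $\psi(t)=t^{1/p}\log^\alpha(e/t)$ gives $L_{p,q}(\log L)^\alpha$, whose Boyd indices both equal $p$.

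\section{Preliminary results}\label{sec:prelim}\noindent
We begin by checking that the usual spaces are one-sided.

\begin{lemma}\label{lem:onesided}
The space $\XX$ is one-sided if $p_\XX>2$, if $q_\XX<2$, if it is $2$-convex, or if it is $2$-concave.
\end{lemma}

\begin{proof}
Let $f^2\prec g^2$. From $tf^\downarrow(t)^2\le\int_0^t(g^\downarrow)^2$ and from
\[
\frac t2\,g^\downarrow(t)^2\le\int_{t/2}^1(g^\downarrow)^2\le\int_{t/2}^1(f^\downarrow)^2
\]
we obtain
\[
f^\downarrow(t)\le\sum_{j\ge1}2^{-j/2}g^\downarrow(2^{-j}t),\qquad
g^\downarrow(t)\le\sum_{j\ge0}2^{j/2}f^\downarrow(2^{j-1}t).
\]
By \eqref{eq:dilation}, $\norm f\lesssim\norm g$ if $p_\XX>2$, and $\norm g\lesssim\norm f$ if $q_\XX<2$.

By the Hahn--Banach theorem and the Hardy--Littlewood inequality, $f^2$ is a limit in $L_1$ of convex combinations $\sum_i\theta_ig_i^2$ with every $g_i$ equimeasurable with $g$ (see \cite{Ryff}). Their square roots are uniformly bounded and converge to $f$ in measure, hence in $\XX$. So $2$-convexity gives $\norm f\lesssim\norm g$, and $2$-concavity gives $\norm g\lesssim\norm f$.
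\end{proof}

From now on we put $u_k=1/\varphi(2^{-k})$. For a finitely supported sequence $s=(s_k)$ in $[0,1]$, let
\[
M(s)=\norm{\max_ku_k\Ind_{[0,s_k)}}.
\]
By \eqref{eq:dilation}, multiplying the numbers $s_k$ by factors that are bounded above and below changes $M(s)$ by a bounded factor. Part \ref{it:lin} of the next lemma is a version of the linearization used in \cite{Tem,GHM}.

\begin{lemma}\label{lem:levels}
Let $s$ be as above.
\begin{enumerate}[label=(\roman*)]
\item\label{it:lin} If $\abs{E_k}=s_k$ for all $k$, then
\[
\norm{\max_ku_k\Ind_{E_k}}\approx\norm{\sum_ku_k\Ind_{E_k}}\approx M(s).
\]
\item\label{it:lac} One can replace some terms of $s$ with zero to get a sequence $s'$ such that
\[
\sum_ks_k'\le2\max_ks_k,\quad\sum_k2^ks_k\le4\sum_k2^ks_k',\quad M(s)\approx M(s').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\max_ku_k\Ind_{[0,s_k)}$. The rearrangement of $\max_ku_k\Ind_{E_k}$ dominates $G$. On the other hand, $\sum_ku_k\Ind_{E_k}\prec\sum_ku_k\Ind_{[0,s_k)}\lesssim G$, because $\sum_{i\le k}u_i\lesssim u_k$ by \eqref{eq:growth}. This proves \ref{it:lin}.

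For \ref{it:lac}, let $k_1$ be the largest index with $s_k>0$. As long as possible, let $k_{j+1}$ be the largest $k<k_j$ with $s_k>2s_{k_j}$. Keep only the terms $s_{k_j}$. They grow geometrically, which gives the first inequality. For every $k\le k_1$ there is $j$ with $k\le k_j$ and $s_k\le2s_{k_j}$. This gives the second inequality. It also gives $G(t)\le G'(t/2)$, where $G'$ is the function associated with $s'$.
\end{proof}

\begin{lemma}\label{lem:Lorentz}
Let $\XX=\Lambda_q(\psi)$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:L1} Suppose that the terms of $\tb$ are powers of $2$, and that $t_n=2^{-k}$ for exactly $a_k$ indices $n$ in an admissible set $A$. Then
\[
N_\tb(A)^q\approx\sum_k\big(u_k\,\varphi(a_k2^{-k})\big)^q.
\]
\item\label{it:L2} Given $N$ infinite subsets of a disjointly supported family of functions of norm $\approx1$, one can choose $N$ distinct functions, one from each subset, whose sum has norm $\approx N^{1/q}$. The constants do not depend on $N$.
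\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int_0^t\psi(s)^q\,ds/s\approx\varphi(t)^q$, the layer-cake formula shows that $\norm f$ is equivalent to the $\ell_q$-norm of $(2^j\varphi(\abs{\{\abs f>2^j\}}))_{j\in\ZZ}$. Put $\mu_j=\abs{\{2^j<\abs f\le2^{j+1}\}}$. The function $\varphi$ is subadditive, so the $j$-th term of that sequence lies between $2^j\varphi(\mu_j)$ and $\sum_{i\ge j}2^{j-i}\,2^i\varphi(\mu_i)$. By Young's inequality,
\begin{equation}\label{eq:Lorentz}
\norm f^q\approx\sum_{j\in\ZZ}2^{jq}\varphi(\mu_j)^q.
\end{equation}
Part \ref{it:L1} follows, because each range $(2^j,2^{j+1}]$ contains a bounded number of the values $u_k$.

For \ref{it:L2}, note that the measures of the supports in an infinite disjoint family $(d_m)$ tend to zero. Hence $\norm{d_m\Ind_{\{\abs{d_m}\le H\}}}\to0$ for each $H$. Also, $\norm{d\,\Ind_{\{\abs d>H\}}}\to0$ as $H\to\infty$ for each $d\in\XX$. So we can choose the $N$ functions successively in such a way that, up to arbitrarily small perturbations, their nonzero moduli lie in disjoint unions of dyadic ranges. Now apply \eqref{eq:Lorentz}.
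\end{proof}

The next fact is essentially known (cf.\ \cite{JMST}), and it has a short proof.

\begin{lemma}\label{lem:nonexc}
An exceptional Orlicz or Lorentz space coincides with $L_2$.
\end{lemma}

\begin{proof}
Let $N=2^j$ and $\Dy_j=\{B_1,\dots,B_N\}$. For $m\ge j$ put
\[
f_{i,m}=\frac1{\varphi(1/N)}\sum_{I\in\Dy_m,\ I\subset B_i}h_I.
\]
These are disjoint blocks of the Haar system, so they correspond to disjointly supported functions $d_{i,m}$ of norm $\approx1$. By \eqref{eq:Haar}, for every $i$, every set $P$ of $N$ integers $m\ge j$, and all $m_1,\dots,m_N\ge j$,
\begin{equation}\label{eq:array}
\norm{\sum_{m\in P}d_{i,m}}\approx N^{1/2},\qquad\norm{\sum_{i=1}^Nd_{i,m_i}}\approx\frac1{\varphi(1/N)}.
\end{equation}

If $\XX=\Lambda_q(\psi)$, apply Lemma~\ref{lem:Lorentz}\ref{it:L2} to each of the two sums. We get $q=2$ and $\varphi(1/N)\approx N^{-1/2}$, so $\XX=L_2$.

If $\XX=L_F$, put $\gamma_{i,m}=\int F(N^{-1/2}\abs{d_{i,m}})$. Then $\sum_{m\in P}\gamma_{i,m}\approx1$. Hence for each $i$ there are $m_i$ and $m_i'$ with $\gamma_{i,m_i}\lesssim1/N\lesssim\gamma_{i,m_i'}$. Using these two choices in the second estimate of \eqref{eq:array} gives $\varphi(1/N)\approx N^{-1/2}$, and again $\XX=L_2$.
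\end{proof}

\section{Unconditional bases in rearrangement invariant spaces}\label{sec:unc}\noindent
In this section $(x_n)_{n=1}^\infty$ is a normalized unconditional basis of $\XX$, and $x_n^*\in\XX'$ are its coordinate functionals. Constants may depend on $\XX$ and on the basis. Note that
\[
1\le\int\abs{x_nx_n^*}\le\sup_k\norm{x_k^*}_{\XX'}<\infty.
\]
For $f\in\XX$ and $g\in\XX'$ we put
\[
S(f)=\Big(\sum_n\abs{\pair f{x_n^*}x_n}^2\Big)^{1/2},\qquad S^*(g)=\Big(\sum_n\abs{\pair{x_n}gx_n^*}^2\Big)^{1/2}.
\]
Apply Khintchine's inequality pointwise, in both indices $j$ and $n$, and then use unconditionality. This gives, for finite families $(f_j)$ in $\XX$ and $(g_j)$ in $\XX'$,
\begin{equation}\label{eq:square}
\begin{aligned}
\norm{\Big(\sum_jS(f_j)^2\Big)^{1/2}}&\lesssim\max_{\varepsilon_j=\pm1}\norm{\sum_j\varepsilon_jf_j},\\
\norm{\Big(\sum_jS^*(g_j)^2\Big)^{1/2}}_{\XX'}&\lesssim\max_{\varepsilon_j=\pm1}\norm{\sum_j\varepsilon_jg_j}_{\XX'}.
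\end{aligned}
\end{equation}

Our first lemma says that a basis vector may be replaced with any piece of it that carries a fixed part of the pairing with its functional.

\begin{lemma}\label{lem:restrict}
Let $\eta>0$ and $\Lambda\subset\NN$, and suppose that $\int_{G_n}\abs{x_nx_n^*}\ge\eta$ for all $n\in\Lambda$. Then, with constants depending on $\eta$,
\[
\norm{\sum_{n\in\Lambda}a_nx_n}\approx\norm{\Big(\sum_{n\in\Lambda}\abs{a_nx_n}^2\Ind_{G_n}\Big)^{1/2}}
\]
for all finitely supported $(a_n)$.
\end{lemma}

\begin{proof}
Let $f=\sum_na_nx_n$, and let $T$ be the function on the right. Since $T\le S(f)$, we have $\norm T\lesssim\norm f$. If $g\in\XX'$ is a norming functional for $f$, then
\[
\eta\norm f\le\sum_n\abs{a_n\pair{x_n}g}\int_{G_n}\abs{x_nx_n^*}\le\int T\,S^*(g)\lesssim\norm T.\qedhere
\]
\end{proof}

We now test the basis against one level of the Haar system. For $m$, $n\in\NN$ define
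\[
\alpha_{m,n}=\Big(\sum_{I\in\Dy_m}\abs{\pair{h_I}{x_n^*}}^2\Big)^{1/2},\qquad
\beta_{m,n}=\Big(\sum_{I\in\Dy_m}\abs{\pair{x_n}{h_I}}^2\Big)^{1/2},
\]
and
\begin{gather*}
S_m=\Big(\sum_n\alpha_{m,n}^2\abs{x_n}^2\Big)^{1/2},\qquad S_m^*=\Big(\sum_n\beta_{m,n}^2\abs{x_n^*}^2\Big)^{1/2},\\
w_m=\sum_n\alpha_{m,n}\beta_{m,n}\abs{x_nx_n^*}\le S_mS_m^*.
\end{gather*}
Every sum $\sum_{I\in\Dy_m}\pm h_I$ has modulus one. So, by \eqref{eq:square}, there is $C_0$ such that
\begin{equation}\label{eq:C0}
\norm{S_m}\le C_0,\quad\norm{S_m^*}_{\XX'}\le C_0,\quad\sum_n\alpha_{m,n}\beta_{m,n}\le\int w_m\le C_0^2.
\end{equation}

For $\tau>0$ put
\[
\rho_n=\norm{x_n}_1\norm{x_n^*}_1,\qquad R_\tau=\{n\in\NN\colon\rho_n\ge\tau\}.
\]
The vectors indexed by $R_\tau$ behave like Rademacher functions. We shall need them to be negligible, in the sense that
\begin{equation}\label{eq:V}
\lim_{m\to\infty}\sum_{n\in R_\tau}\alpha_{m,n}\beta_{m,n}=0\quad\text{for every }\tau>0.
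\end{equation}

\begin{lemma}\label{lem:large}
For each $\tau>0$, the family $(x_n)_{n\in R_\tau}$ is equivalent to an orthonormal family. Condition \eqref{eq:V} holds if every set $R_\tau$ is finite. It also holds if $\varphi(t)/\sqrt t$ tends to $0$ or to $\infty$ as $t\to0$.
\end{lemma}

\begin{proof}
By Minkowski's integral inequality and \eqref{eq:square},
\begin{equation}\label{eq:Mink}
\sum_n\abs{\pair f{x_n^*}}^2\norm{x_n}_1^2\lesssim\norm f^2,\qquad
\sum_n\abs{\pair{x_n}g}^2\norm{x_n^*}_1^2\lesssim\norm g_{\XX'}^2.
\end{equation}
On $R_\tau$ both $\norm{x_n}_1$ and $\norm{x_n^*}_1$ are bounded below. So the first inequality gives a lower $\ell_2$-estimate, and the second gives an upper one by duality.

Let $\mathbb E_m$ be the conditional expectation with respect to $\Dy_m$. For fixed $n$ we have $\alpha_{m,n}\le\norm{x_n^*-\mathbb E_mx_n^*}_1\to0$ and $\beta_{m,n}\le1$. This settles the case in which the sets $R_\tau$ are finite.

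Finally, put $\kappa_m=2^{m/2}\varphi(2^{-m})$. We sum \eqref{eq:Mink} over $f=g=h_I$, $I\in\Dy_m$, and we also apply Minkowski's inequality to $S_m$ and $S_m^*$. The outcome is
\[
\sum_n\alpha_{m,n}^2\norm{x_n}_1^2\lesssim\min\{1,\kappa_m^2\},\qquad
\sum_n\beta_{m,n}^2\norm{x_n^*}_1^2\lesssim\min\{1,\kappa_m^{-2}\}.
\]
Therefore $\sum_n\alpha_{m,n}\beta_{m,n}\rho_n\lesssim\min\{\kappa_m,1/\kappa_m\}$, and the last assertion follows.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
If $\XX$ is not exceptional, there are $K$, $\delta>0$ such that
\begin{equation}\label{eq:regular}
\int_{\{S_m\le K,\ S_m^*\le K\}}w_m\ge\delta
\end{equation}
for infinitely many $m$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq:C0}, the complement of the set in \eqref{eq:regular} has measure at most $2C_0/K$. Hence, given $\eta>0$, for all large $m$ there is a set $\Omega$ such that $\abs\Omega\le\eta$ and $\int_{\Omega^c}w_m\le\eta$.

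Let $B$ be a finite union of dyadic intervals. Take $m$ so large that, in addition, $B$ is a union of members of $\Dy_m$. Consider
\[
f=\sum_{I\in\Dy_m,\ I\subset B}\varepsilon_Ih_I
\]
with independent random signs, and put $a_n=\pair f{x_n^*}$ and $b_n=\pair{x_n}f$. The expectation of $\abs{a_nb_n}$ is at most $\alpha_{m,n}\beta_{m,n}$. So there is a choice of signs with $\int_{\Omega^c}\sum_n\abs{a_nb_nx_nx_n^*}\le\eta$. Since $\sum_na_nb_n=\pair ff=\abs B$, for this choice we have
\[
\int_\Omega S(f)S^*(f)\ge\int_\Omega\sum_n\abs{a_nb_nx_nx_n^*}\ge\abs B-\eta.
\]

We apply this recursively to the sets $B_J$, with $J$ running through $\Dy$ in the natural order. We obtain a Haar copy $(\tilde h_J)$ and sets $\Omega_J$ such that
\[
\int_{\Omega_J}S(\tilde h_J)S^*(\tilde h_J)\ge\frac34\abs J.
\]
The measure of each $\Omega_J$ can be taken as small as we please in terms of the earlier choices. So, by absolute continuity of the integral, we may remove from each $\Omega_J$ all the later sets and keep the integral above $\abs J/2$. Thus we may assume that the sets $\Omega_J$ are pairwise disjoint and that the integrals are at least $\abs J/2$.

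Put $d_J=S(\tilde h_J)\Ind_{\Omega_J}$, and let $(c_J)$ be finitely supported. By \eqref{eq:square} and the unconditionality of the Haar system,
\[
\norm{\sum_Jc_Jd_J}\lesssim\norm{\sum_Jc_Jh_J}.
\]
Conversely, there is a finite sum $g=\sum_Je_Jh_J$ with $\norm g_{\XX'}\lesssim1$ and $\norm{\sum_Jc_Jh_J}=\sum_Jc_Je_J\abs J$. Using \eqref{eq:square} once more,
\[
\norm{\sum_Jc_Jh_J}\le2\int\Big|\sum_Jc_Jd_J\Big|\Big(\sum_J\abs{e_J}^2S^*(\tilde h_J)^2\Big)^{1/2}\lesssim\norm{\sum_Jc_Jd_J}.
\]
So $\XX$ is exceptional, a contradiction.
\end{proof}

We come to the key step. It gives two descriptions of one subsequence of the basis. In the first, the vectors of the $k$-th layer are at least as flat as the Haar functions of level $k$. In the second, they are at least as peaked.

\begin{proposition}\label{prop:layers}
Suppose that $\XX$ is not exceptional and that \eqref{eq:V} holds. Then there are pairwise disjoint finite sets $\Lambda_k\subset\NN$, $k\ge3$, with
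\[
\sum_k2^{-k}\abs{\Lambda_k}=\infty,
\]
and for each $n\in\Lambda=\bigcup_k\Lambda_k$ there are a number $c_n>0$ and bounded functions $y_n^\flat,y_n^\sharp\ge0$ of norm one in $L_2$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{it:flat} $\sum_{n\in\Lambda_k}(y_n^\flat)^2\le2^{k+3}$ for all $k$.
\item\label{it:sharp} If $n\in\Lambda_k$, then $(y_n^\sharp)^2\ge2^{k-1}$ on the support of $y_n^\sharp$.
\item\label{it:equiv} For all finite sets $A\subset\Lambda$,
\[
\norm{\sum_{n\in A}x_n}\approx\norm{\Big(\sum_{n\in A}(y_n^\flat/c_n)^2\Big)^{1/2}}\approx\norm{\Big(\sum_{n\in A}(y_n^\sharp/c_n)^2\Big)^{1/2}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $k_0\ge2$ and a finite set $P\subset\NN$. We shall construct finitely many layers $\Lambda_k$ with $k>k_0$, all disjoint from $P$, such that $\sum_k2^{-k}\abs{\Lambda_k}\gtrsim1$. No constant will depend on $k_0$ or $P$. Repeating the construction with increasing $k_0$ and $P$ then proves the result.

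\smallskip\noindent\emph{Step 1: a partition of unity.}
Let $m$ be a large integer satisfying \eqref{eq:regular}, and drop it from the notation for $\alpha_{m,n}$ and $\beta_{m,n}$. Put $G=\{S_m\le K,\ S_m^*\le K\}$ and $R=4K^2/\delta$. Let $G_n$ be the subset of $G$ on which $\alpha_n\abs{x_n}$ and $\beta_n\abs{x_n^*}$ are positive and their ratio lies in $[1/R,R]$. On $G\setminus G_n$ we have
\[
\alpha_n\beta_n\abs{x_nx_n^*}\le R^{-1}\big(\alpha_n^2\abs{x_n}^2+\beta_n^2\abs{x_n^*}^2\big),
\]
and on $G$ the sum over $n$ of the right-hand sides is at most $\delta/2$. So, if $\lambda_n=\alpha_n\beta_n$ and $\gamma_n=\int_{G_n}\abs{x_nx_n^*}$, then $\sum_n\lambda_n\gamma_n\ge\delta/2$.

Put $\eta=\delta/(4C_0^2)$ and $Q=\{n\colon\gamma_n\ge\eta\}$. By \eqref{eq:C0}, $\sum_{n\in Q}\lambda_n\gamma_n\ge\delta/4$. For $n\in Q$ define
\[
y_n=\big(\gamma_n^{-1}\abs{x_nx_n^*}\big)^{1/2}\Ind_{G_n},\qquad c_n=(\alpha_n/\beta_n)^{1/2}.
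\]
Then $\norm{y_n}_2=1$ and $\gamma_n\approx1$. Moreover, with $K_1=K^2/\eta$,
\begin{equation}\label{eq:unity}
\sum_{n\in Q}\lambda_n\gtrsim1,\qquad\sum_{n\in Q}\lambda_ny_n^2\le K_1,\qquad\abs{x_n}\approx y_n/c_n\ \text{ on }G_n.
\end{equation}
In particular, each $y_n$ is bounded.

\smallskip\noindent\emph{Step 2: sorting by median height.}
For $n\in Q$ let $k_n$ be the least integer $k\ge0$ such that $\int_{\{y_n^2\le2^k\}}y_n^2\ge1/2$. Then $\norm{y_n}_1\ge2^{-1-k_n/2}$, whence
\[
\rho_n\ge\Big(\int\abs{x_nx_n^*}^{1/2}\Big)^2\ge\eta\,2^{-2-k_n}.
\]
So there is $\tau>0$, independent of $m$, such that $R_\tau$ contains $P$ and every $n\in Q$ with $k_n\le k_0$. By \eqref{eq:V}, if $m$ is large enough, there is a finite set $Q'\subset Q\setminus P$ on which $k_n>k_0$ and such that $\sum_{n\in Q'}\lambda_n\gtrsim1$.

Let $Q_k=\{n\in Q'\colon k_n=k\}$. For $n\in Q_k$, both functions
\[
z_n=y_n\Ind_{\{y_n^2\le2^k\}}\quad\text{and}\quad y_n\Ind_{\{y_n^2>2^{k-1}\}}
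\]
have squared $L_2$-norm at least $1/2$. Let $y_n^\sharp$ be the $L_2$-normalization of the second one. Then \ref{it:sharp} holds. Also, $\lambda_n\le K_12^{1-k}$ by \eqref{eq:unity}.

\smallskip\noindent\emph{Step 3: packing.}
Fix $k$, and start with $\Lambda_k=\emptyset$ and $v=0$. Suppose that some $n\in Q_k\setminus\Lambda_k$ satisfies $\int_{\{v\le2^k\}}z_n^2\ge1/4$. Then add $n$ to $\Lambda_k$, put $z_n'=z_n\Ind_{\{v\le2^k\}}$, and replace $v$ with $v+(z_n')^2$. Continue as long as possible.

At every stage $v\le2^{k+1}$ and $\int v\le\abs{\Lambda_k}$. So the functions $y_n^\flat=z_n'/\norm{z_n'}_2$ satisfy \ref{it:flat}. When the process stops, the set $U=\{v>2^k\}$ has measure at most $2^{-k}\abs{\Lambda_k}$, and $\int_Uy_n^2\ge1/4$ for every $n\in Q_k\setminus\Lambda_k$. Hence, by \eqref{eq:unity},
\[
\sum_{n\in Q_k}\lambda_n\le K_12^{1-k}\abs{\Lambda_k}+4\int_U\sum_{n\in Q_k}\lambda_ny_n^2\le6K_12^{-k}\abs{\Lambda_k}.
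\]
Summing over $k$ gives $\sum_k2^{-k}\abs{\Lambda_k}\gtrsim1$.

Finally, the integral of $\abs{x_nx_n^*}$ over the support of $y_n^\flat$ is at least $\eta/4$, and $\abs{x_n}\approx y_n^\flat/c_n$ on that support. The same is true of $y_n^\sharp$. These bounds are uniform over all repetitions of the construction, so \ref{it:equiv} follows from Lemma~\ref{lem:restrict}.
\end{proof}

In a one-sided space the two descriptions enclose the model given by indicator functions.

\begin{theorem}\label{thm:structure}
Let $\XX$ be one-sided and not exceptional, and let $(x_n)$ be a normalized unconditional basis of $\XX$. There are an infinite set $\Lambda\subset\NN$ and a null family $\tb=(t_n)_{n\in\Lambda}$ of powers of $2$ such that $\sum_{n\in\Lambda}t_n=\infty$ and
\[
\norm{\sum_{n\in A}x_n}\approx N_\tb(A)
\]
for all admissible sets $A\subset\Lambda$.
\end{theorem}

\begin{proof}
If $s<t$, then $t^{-1}\Ind_{[0,t)}\prec s^{-1}\Ind_{[0,s)}$. So $\varphi(t)/\sqrt t$ is equivalent to a monotone function. Suppose that it is equivalent to a constant. Every bounded $f\ge0$ with $\norm f_2=1$ satisfies $\Ind\prec f^2\prec H\Ind_{[0,1/H)}$ for some $H$, whence $\norm f\approx1$. Then $\XX=L_2$, which is exceptional. Thus $\varphi(t)/\sqrt t$ tends to $0$ or to $\infty$. By Lemma~\ref{lem:large}, we may apply Proposition~\ref{prop:layers}. Put $t_n=2^{-k}$ for $n\in\Lambda_k$.

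Let $n\in\Lambda_k$. By part \ref{it:equiv} of that proposition, $c_n\approx\norm{y_n^\flat}\approx\norm{y_n^\sharp}$. By \eqref{eq:major},
\[
(y_n^\flat)^2\prec2^{k+3}\Ind_{[0,2^{-k-3})},\qquad2^{k-1}\Ind_{[0,2^{1-k})}\prec(y_n^\sharp)^2.
\]
Whichever alternative holds in the definition of a one-sided space, one of these relations bounds $c_n$ from above and the other bounds it from below. We obtain $c_n\approx2^{k/2}\varphi(2^{-k})$, that is, $c_n^{-2}\approx2^{-k}u_k^2$.

Let $A\subset\Lambda$ be finite, put $s_k=2^{-k}\abs{A\cap\Lambda_k}$, and assume first that $\sum_ks_k\le1/2$. Define
\[
v_k^\flat=2^{-k}u_k^2\sum_{n\in A\cap\Lambda_k}(y_n^\flat)^2,\qquad V^\flat=\sum_kv_k^\flat,
\]
and define $v_k^\sharp$ and $V^\sharp$ in the same way. Then
\begin{equation}\label{eq:twoV}
\norm{\sum_{n\in A}x_n}\approx\norm{\sqrt{V^\flat}}\approx\norm{\sqrt{V^\sharp}}.
\end{equation}
Both $v_k^\flat$ and $v_k^\sharp$ have integral $u_k^2s_k$. Moreover, $v_k^\flat\le8u_k^2$, and $v_k^\sharp\ge u_k^2/2$ on its support. Choose disjoint sets $E_k$ with $\abs{E_k}=2s_k$, and put
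\[
W^\flat=\sum_k8u_k^2\Ind_{[0,s_k/8)},\qquad W^\sharp=\sum_k\frac{u_k^2}2\Ind_{E_k}.
\]
By \eqref{eq:major}, $V^\flat\prec W^\flat$. We claim that $W^\sharp\prec V^\sharp$. The integrals agree. Given a set $E$, put $r_k=\abs{E\cap E_k}$. By \eqref{eq:major},
\[
\int_EW^\sharp=\sum_k\frac{u_k^2}2r_k\le\sum_k\int_0^{r_k}(v_k^\sharp)^\downarrow\le\int_0^{\abs E}(V^\sharp)^\downarrow.
\]
For the last inequality, integrate $V^\sharp$ over the union of sets of measure $r_k$ on which the functions $v_k^\sharp$ are largest. This proves the claim.

By Lemma~\ref{lem:levels}\ref{it:lin}, the norms of $\sqrt{W^\flat}$ and $\sqrt{W^\sharp}$ are both equivalent to $M(s)$, and so is $N_\tb(A)$. Since $\XX$ is one-sided, the two majorizations and \eqref{eq:twoV} bound $\norm{\sum_{n\in A}x_n}$ from above and from below by multiples of $N_\tb(A)$.

As $t_n\le1/8$, every admissible set splits into at most three sets of the kind just treated. By unconditionality, the estimate extends to all admissible sets.
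\end{proof}

\section{Greedy bases in rearrangement invariant spaces}\label{sec:greedy}\noindent
We turn to the construction of greedy bases. No hypothesis on $\XX$ is needed here beyond the standing ones.

\begin{proposition}\label{prop:construct}
Condition \ref{it:seq} of Theorem~\ref{thm:main} implies condition \ref{it:haar}.
\end{proposition}

\begin{proof}
Since $\tb$ is null, there are admissible sets of every cardinality. Comparing such a set with its subsets shows that $\Phi$ is equivalent to a nondecreasing function and that $\Phi(2m)\lesssim\Phi(m)$.

Rounding each $t_n$ up to a power of $2$ preserves \ref{it:seq}. So does discarding terms until each value $2^{-k}$ occurs at most $2^{k-1}$ times, because the series remains divergent. After these changes, arrange $\tb$ in nonincreasing order. Lay intervals $I_n$ of length $t_n$ one after another along $[0,1)$, returning to $0$ whenever the point $1$ is reached. These intervals are dyadic and distinct. Since $\sum_nt_n=\infty$, they form infinitely many successive partitions of $[0,1)$.

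Let $A\subset\NN$ be finite, and let $s_k\le1/2$ be the total length of the intervals $I_n$ with $n\in A$ and $t_n=2^{-k}$. Let $s'$ be given by Lemma~\ref{lem:levels}\ref{it:lac}, and let $A'$ consist of those $n\in A$ whose level is retained in $s'$. Then $A'$ is admissible and $\abs{A'}\le\abs A\le4\abs{A'}$. By \eqref{eq:Haar} and Lemma~\ref{lem:levels},
\begin{equation}\label{eq:HaarN}
\norm{\sum_{n\in A}\frac{h_{I_n}}{\varphi(t_n)}}\approx M(s)\approx M(s')\approx N_\tb(A').
\end{equation}
The last quantity is equivalent to $\Phi(\abs{A'})\approx\Phi(\abs A)$. Thus $(h_{I_n}/\varphi(t_n))_{n=1}^\infty$ is a greedy basis of its closed span $\YY$, which is complemented in $\XX$.

Among our partitions choose $\mathcal P_0,\mathcal P_1,\dots$ so that each interval of $\mathcal P_{i+1}$ lies in one half of an interval of $\mathcal P_i$. The recursion
\[
\tilde h_J=\sum_{I\in\mathcal P_i,\ I\subset B_J}h_I,\quad J\in\Dy_i,
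\]
defines a Haar copy in $\YY$. Its closed span is isometric to a hyperplane of $\XX$, hence isomorphic to $\XX$. It is complemented in $\XX$, by the conditional expectation onto the $\sigma$-algebra that it generates minus the mean. By Theorem~\ref{thm:decomp}, $\YY$ is isomorphic to $\XX$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:construct} gives \ref{it:seq}$\Rightarrow$\ref{it:haar}. The implication \ref{it:haar}$\Rightarrow$\ref{it:greedy} holds because unconditionality and democracy are preserved by isomorphisms and by normalization. For \ref{it:greedy}$\Rightarrow$\ref{it:seq}, apply Theorem~\ref{thm:structure} to the greedy basis.
\end{proof}

\section{Orlicz and Lorentz spaces}\label{sec:classical}\noindent
We first translate condition \ref{it:seq} of Theorem~\ref{thm:main} into a statement about $\varphi$.

\begin{lemma}\label{lem:series}
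Let $\Phi\colon\NN\to(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item In any space $\XX$, condition \ref{it:seq} of Theorem~\ref{thm:main} implies \eqref{eq:series}.
\item If $\XX=\Lambda_q(\psi)$, that condition is equivalent to \eqref{eq:series} together with $\Phi(m)\approx m^{1/q}$.
\item If $\XX=L_F$, that condition is equivalent to \eqref{eq:series}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tb$ satisfy the condition. We may assume that its terms are powers of $2$, and we let $n_k$ be the number of terms equal to $2^{-k}$. Testing on sets contained in one level gives $m_k\ge\min\{n_k,2^k\}$ for a suitable $C$. Since $\sum_k2^{-k}n_k=\infty$, we get \eqref{eq:series}.

Let $\XX=\Lambda_q(\psi)$. Testing on sets with one index in each of $m$ levels gives $\Phi(m)\approx m^{1/q}$, by Lemma~\ref{lem:Lorentz}\ref{it:L1}. Conversely, suppose that \eqref{eq:series} holds with this $\Phi$, and let $\tb$ list each number $2^{-k}$ exactly $m_k$ times. The same lemma gives $N_\tb(A)^q\approx\sum_ka_k=\abs A$.

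Finally, let $\XX=L_F$ and assume \eqref{eq:series}. The sequence $(m_k)$ is unbounded, so \eqref{eq:growth} yields
\begin{equation}\label{eq:Phi}
(m/r)^\epsilon\lesssim\Phi(m)/\Phi(r)\lesssim m/r,\quad r\le m.
\end{equation}
For each $j\ge0$ such that $2^j\le m_k<2^{j+1}$ for some $k$, let $k(j)$ be the least such $k$. Then
\[
\sum_k2^{-k}m_k\le4\sum_j2^{j-k(j)},
\]
so the series on the right diverges. Let $\tb$ consist of one group of $2^j$ terms equal to $2^{-k(j)}$ for each such $j$. Since $tF(1/\varphi(t))=1$ and $F$ is doubling, the definition of $m_k$ gives
\begin{equation}\label{eq:modular}
2^{-k(j)}F\big(u_{k(j)}/\Phi(r)\big)\approx1/r,\quad1\le r\le2^j.
\end{equation}

Let $A$ be admissible, with $\abs A=m$ and with $a_j$ indices in the $j$-th group. The modular of the function that defines $N_\tb(A)$, divided by $\Phi(m)$, is
\[
\sum_ja_j2^{-k(j)}F\big(u_{k(j)}/\Phi(m)\big).
\]
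If $2^j\ge m$, the $j$-th term is $\approx a_j/m$ by \eqref{eq:modular}. If $2^j<m$, we use \eqref{eq:modular} with $r=2^j$, the convexity of $F$ and \eqref{eq:Phi}, and we find that the term is $\lesssim\Phi(2^j)/\Phi(m)\lesssim(2^j/m)^\epsilon$. The sum is therefore bounded, and $N_\tb(A)\lesssim\Phi(m)$.

Fewer than $m/2$ indices belong to groups with $2^j<m/4$. So $A$ has a subset $B$ of cardinality $\lceil m/4\rceil$ that only meets groups with $2^j\ge\abs B$. By \eqref{eq:modular} and \eqref{eq:Phi},
\[
N_\tb(A)\ge N_\tb(B)\approx\Phi(\abs B)\approx\Phi(m).\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:classical}]
Part \ref{it:suff} follows from Lemma~\ref{lem:series} and Theorem~\ref{thm:main}. Part \ref{it:nec} is clear if $\XX=L_2$. Otherwise $\XX$ is not exceptional, by Lemma~\ref{lem:nonexc}, and the same two results apply.

We prove \ref{it:two}. Suppose that $(x_n)$ is a normalized greedy basis with fundamental function $\Phi$, and use the notation of Section~\ref{sec:unc}. As $q\neq2$, Lemma~\ref{lem:Lorentz}\ref{it:L2} shows that $\XX$ is not isomorphic to a Hilbert space. So $\inf_n\rho_n=0$, by Lemma~\ref{lem:large}.

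The set $\Omega_n=\{\abs{x_nx_n^*}>1/2\}$ has measure at most $\sqrt{2\rho_n}$, and $\int_{\Omega_n}\abs{x_nx_n^*}\ge1/2$. Passing to a subsequence, we find pairwise disjoint sets $\Omega_n'\subset\Omega_n$ on which these integrals are at least $1/4$. By Lemma~\ref{lem:restrict}, this subsequence of the basis is equivalent to a disjointly supported sequence. Hence $\Phi(m)\approx m^{1/q}$, by Lemma~\ref{lem:Lorentz}\ref{it:L2}. It follows from Lemma~\ref{lem:large} that every set $R_\tau$ is finite, and so \eqref{eq:V} holds. Since $\XX$ is not exceptional, Proposition~\ref{prop:layers} applies.

Let $r>2$, and let $r'$ be the conjugate exponent. Then $L_r\subset\XX\subset L_{r'}$. If $\norm y_2=1$, we have $\norm y_r\le\norm y_\infty^{1-2/r}$ and $\norm y_{r'}\ge1/\norm y_r$. Therefore, for every $\theta>0$,
\[
2^{-\theta k}\lesssim\norm y\lesssim2^{\theta k}\quad\text{whenever }\norm y_2=1\text{ and }\abs y^2\le2^{k+3}.
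\]
This applies to each $y_n^\flat$ with $n\in\Lambda_k$, whose norm is equivalent to $c_n$. It also applies to $(\abs{\Lambda_k}^{-1}\sum_{n\in\Lambda_k}(y_n^\flat)^2)^{1/2}$. Hence Proposition~\ref{prop:layers}\ref{it:equiv} gives
\[
2^{-2\theta k}\lesssim\abs{\Lambda_k}^{-1/2}\,\Phi(\abs{\Lambda_k})\lesssim2^{2\theta k}
\]
for every nonempty layer. Since $\sum_k2^{-k}\abs{\Lambda_k}=\infty$, we have $\abs{\Lambda_k}\ge2^{k/2}$ for infinitely many $k$. For small $\theta$ this contradicts $\Phi(m)\approx m^{1/q}$.
\end{proof}

\begin{proof}[Completion of the proof of Corollary~\ref{cor:examples}]
In \ref{ex:LZ} and \ref{ex:log} we have $\varphi(t)\approx t^{1/p}L(t)$, where $L$ is slowly varying at $0$. Suppose that \eqref{eq:series} holds. For each $j$ there are arbitrarily large $k$ with $m_k\ge j$, and letting $k\to\infty$ gives $\Phi(j)\approx j^{1/p}$. Moreover, $m_k\ge2^k/k^2$ for infinitely many $k$. For those $k$,
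\begin{equation}\label{eq:slow}
L(2^{-k})\approx L(k^{-2}).
\end{equation}
This is impossible if $L(t)$ is a nonzero power of $\log^{(r)}(1/t)$ for small $t$.

The spaces in \ref{ex:log} are one-sided, by Lemma~\ref{lem:onesided}. So Theorem~\ref{thm:classical}\ref{it:nec} proves \ref{ex:log}. The spaces in \ref{ex:LZ} are one-sided if $p\neq2$. They are also one-sided if $p=q=2$, since they are then Orlicz spaces with $F(t)\approx t^2\log^{2\alpha}t$ for large $t$. In these cases a greedy basis forces $\Phi(m)\approx m^{1/q}\approx m^{1/p}$ and \eqref{eq:slow}, that is, $q=p$ and $\alpha=0$. The case $p=2\neq q$ is Theorem~\ref{thm:classical}\ref{it:two}. Conversely, $L_p$ has a greedy basis \cite{Tem}.

In \ref{ex:star}, $\varphi(t)\approx t^{1/p}(\log^*(1/t))^{\alpha/p}$ for small $t$. Since $\log^*(2^k)=1+\log^*k$, the choice $\Phi(m)=m^{1/p}$ gives $m_k\ge\lfloor2^k/k\rfloor$ for a suitable $C$. So \eqref{eq:series} holds.

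For \ref{ex:many}, let $(r_i)$ list each rational number in $[p,q]$ infinitely often. Put $j_1=0$ and $j_{i+1}=j_i+2^{j_i}$. Let $\psi$ be continuous, with $\psi(1)=1$, and proportional to $t^{1/r_i}$ on $[2^{-j_{i+1}},2^{-j_i}]$. There is an Orlicz function $F$ with $F(1/\psi(t))\approx1/t$. The space $L_F$ has fundamental function $\varphi\approx\psi$ and Boyd indices $p$ and $q$. Let $\Phi(m)=m^{1/r}$ and $r_i=r$. For a suitable $C$, independent of $i$, we have $m_k\ge2^{k-j_i}$ whenever $j_i<k\le j_{i+1}$. These values of $k$ contribute at least $1$ to the series in \eqref{eq:series}, which therefore diverges.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:Lebesgue}]
The space $L_{p,q}$ is one-sided and not exceptional, so Theorem~\ref{thm:structure} applies to the given basis. By Lemma~\ref{lem:Lorentz}\ref{it:L1},
\begin{equation}\label{eq:pq}
N_\tb(A)\approx\Big(\sum_ka_k^{q/p}\Big)^{1/q}.
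\end{equation}
Since $\tb$ is null and $\sum_nt_n=\infty$, for each $m$ there is an admissible set of $m$ indices in a single level. There is also an admissible set of $m$ indices in $m$ different levels. The corresponding sums of basis vectors have norms $\approx m^{1/p}$ and $\approx m^{1/q}$. The lower bound follows from \eqref{eq:Lebesgue}.

For the upper bound, consider a sum of $m$ normalized Haar functions. By splitting it into a bounded number of parts, we may assume that it involves at most half of the intervals of each level. Arguing as in \eqref{eq:HaarN} and using \eqref{eq:pq}, we see that its norm lies, up to constants, between $m^{1/p}$ and $m^{1/q}$ (compare \cite{HMN}). By \eqref{eq:Lebesgue}, the Haar system satisfies $\Leb_m\lesssim m^{\abs{1/p-1/q}}$.
\end{proof}

\end{document}
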